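\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Hyper-bitangent Curves on Hirzebruch Surfaces]
{An Elementary Approach to Hyper-bitangent Curves on Hirzebruch Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
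Let $B$ be a curve on a Hirzebruch surface $\FF_e$ with three components
crossing normally, none of them a fiber or the negative section, and with
$K_{\FF_e}+B$ big. W.~Chen proved that the curves whose normalization has at
most two points over $B$ are rational and finite in number. We give a short
proof that uses only intersection numbers and the count of zeros and poles of a
rational function. It yields a sharp bound for the degree of these curves and
an explicit bound for their number, including in the case where Chen's bound is
not effective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A surface of general type is expected to carry only finitely many rational
curves, as Bogomolov \cite{Bog} proved when $c_1^2>c_2$. In the presence of a
boundary, the corresponding question is about the rational curves that meet the
boundary at most twice. These form the algebraic exceptional set of Lang
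\cite{Lang}. Caporaso and Turchet \cite{CT} also consider curves of arbitrary
genus with the same property.

\begin{definition}
Let $B$ be a reduced curve on a smooth complex projective surface $S$. We write
$\Hyp(B,2)$ for the set of integral curves $D\subset S$ whose normalization
$\nu\colon D^\nu\to D$ satisfies $\#\nu^{-1}(D\cap B)\le 2$, and call its members
\emph{hyper-bitangent} to $B$. The \emph{algebraic exceptional set} $\EE(B)$
consists of the rational curves in $\Hyp(B,2)$.
\end{definition}

The conjectures of Lang and Vojta predict that $\EE(B)$ is finite when $B$ has
simple normal crossings and $K_S+B$ is big. For plane curves with three
components, see Corvaja--Zannier \cite{CZ08,CZ13}. Caporaso and Turchet
\cite{CT} proved in that case that $\EE(B)=\Hyp(B,2)$, and bounded this set
effectively. They allow the following boundaries, whose components may be
singular.

\begin{definition}
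A \emph{$3C$-curve} is a reduced curve $B=B_1\cup B_2\cup B_3$ with three
irreducible components, such that every point of
$N=\bigcup_{i<j}B_i\cap B_j$ is an ordinary node of $B$.
\end{definition}

Chen extended their result to Hirzebruch surfaces. Our aim is a simpler proof of
that theorem. As in \cite[Prop.~3.1]{Chen}, a fiber on $\FF_0$ means a fiber of
either ruling.

\begin{maintheorem}[{\cite[Thm.~1]{Chen}}]\label{thm:main}
Let $B\subset\FF_e$, $e\ge0$, be a $3C$-curve that contains neither a fiber nor
the negative section, and suppose that $K_{\FF_e}+B$ is big. Then
\begin{enumerate}
\item $\EE(B)=\Hyp(B,2)$;
\item $\EE(B)$ is finite.
\end{enumerate}
\end{maintheorem}

The proof in \cite{Chen} extends the method of \cite{CT}. It bounds the
$\delta$-invariants of a hyper-bitangent curve from below by means of
multiplicity sequences \cite{FZ}, compares them with the arithmetic genus, and
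then counts curves with the strong triangle inequality \cite{GBP}. On $\FF_1$
it also invokes the results of \cite{CT} for the plane and, in one case, the
degree bound of \cite{CZ13}; no effective bound is obtained in that case. More
recently, a preprint of Guo, Hou and Xie \cite[Thm.~1.2]{GHX} derives the
finiteness of $\EE(B)$ for all simple normal crossing pairs with $K_S+B$ big
from estimates on Witt jets due to OpenAI. That theorem lies much deeper, and
it does not address part (1).

We use none of these results, and we compute no genus. Instead we write down an
equation for each hyper-bitangent curve $D$. We choose an auxiliary curve that
follows the boundary at the two points of $D\cap B$, and observe that it meets
$D$ too often to avoid containing it. The auxiliary curve is a hyperplane
section, a conic, or the graph of a Taylor polynomial of a branch of $B$. Only in
the last case is the degree of $D$ in question, and one logarithmic derivative
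bounds it.

The argument is effective throughout. Measure degrees against the class $H$ of a
section of self-intersection $e$ if $e\ge1$, and against $H=(1,1)$ if $e=0$.

\begin{maintheorem}\label{thm:effective}
Let $B$ be as in Thm.~\ref{thm:main}.
\begin{enumerate}
\item If $e=1$ and the components of $B$ have degrees $1,1,b$, then every curve in
$\EE(B)$ has degree at most $\max\{3,b\}$. In all other cases the degree is at
most $2$.
\item $|\EE(B)|\le\binom{|N|}{2}+3|N|$.
\end{enumerate}
\end{maintheorem}

The bound $\max\{3,b\}$ is attained for every $b\ge2$ (Ex.~\ref{ex:sharp}). The
rationality and finiteness statements in the plane, which are an input to
\cite{Chen}, come out as a special case (Rem.~\ref{rmk:plane}).

Several ingredients are borrowed. The description of $D\cap B$ in
Lem.~\ref{lem:position} is the first step of the Caporaso--Turchet method, for
which we rely on the account in \cite{Chen}. It is carried out there separately
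for $e=0$, $e=1$ and $e\ge2$, and we merge the three arguments.
Lem.~\ref{lem:local}(2) is an elementary substitute for the strong triangle
inequality. The use of auxiliary curves with B\'ezout's theorem is classical.
In Prop.~\ref{prop:taylor}, the comparison with a perfect power at infinity is in
the spirit of Runge \cite{Runge}, and the count of zeros and poles is the device
behind the polynomial $abc$ theorem \cite{Sto,Mas}. Logarithmic derivatives are
also basic to \cite{CZ08}.

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} determines how a hyper-bitangent curve meets $B$.
Section~\ref{sec:minimal} proves both theorems for $e\ne1$.
Section~\ref{sec:F1} proves them for $e=1$ and ends with examples.

\subsection*{Notations}
The ground field is $\mathbb{C}$.
\begin{itemize}
\item $B$ and $N$ are as in Thm.~\ref{thm:main}. We renumber the components
$B_i$ when convenient.
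\item $(D\cdot C)_p$ is the local intersection number at $p$. It is infinite if
$D$ and $C$ share a component through $p$.
\item $m_p$ is the multiplicity at $p$ of the curve called $D$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Intersections at a Unibranch Point}

\begin{lemma}\label{lem:local}
Let $p$ be a unibranch point of a curve $D$ on a smooth surface, and let $C$ be
a curve through $p$ that is smooth there.
\begin{enumerate}
\item If $C'$ is smooth at $p$ and crosses $C$ transversally there, then
\[
\min\{(D\cdot C)_p,(D\cdot C')_p\}=m_p.
\]
\item If $A$ is an effective divisor with $(A\cdot C)_p\ge k$, then
\[
(D\cdot A)_p\ge\min\{(D\cdot C)_p,\,km_p\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P\in D^\nu$ lie over $p$. For any local coordinates $s,t$ at $p$ we have
$m_p=\min\{\ord_Ps,\ord_Pt\}$, which gives (1). In (2), take $C=\{s=0\}$. A local
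equation of $A$ then lies in the ideal $(s,t^k)$.
\end{proof}

\subsection{Curves on Hirzebruch Surfaces}

We use the standard description of $\FF_e$ in \cite[Ch.~V, \S2]{Har}. Its Picard
group has a basis $C_1,f$, where $f$ is a fiber and $C_1$ is a section with
$C_1^2=e$. For $e\ge1$ the negative section is $C_0\sim C_1-ef$. Put
\[
H=C_1\ \text{ if } e\ge1,\qquad H=C_1+f\ \text{ if } e=0,\qquad
\deg D=D\cdot H.
\]
Then $H^2=e$ for $e\ge1$ and $H^2=2$ for $e=0$. In both cases $h^0(H)=H^2+2\ge3$.

We call an integral curve \emph{ordinary} if it is neither a fiber nor the
negative section. Thus each $B_i$ is ordinary. By \cite[Ch.~V, Cor.~2.18]{Har},
the class of an ordinary curve has the form
\begin{equation}\label{eq:class}
H+uC_1+vf,\qquad u,v\ge0.
\end{equation}
In particular, it has positive intersection with $C_1$ and with $f$.

\begin{lemma}\label{lem:ordinary}
Let $C$ and $D$ be ordinary curves.
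\begin{enumerate}
\item $D\cdot C\ge\deg D\ge H^2$, and $D\cdot C=\deg D$ only if $C\sim H$.
\item If $D$ is a component of some $A\in|H|$, then $D=A$, and $D$ is smooth and
rational.
\item If $\deg D\ge2$, then $m_p+m_q\le\deg D$ for all distinct $p,q\in D$. In
particular, $m_p<\deg D$ for all $p\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:class}. In (2), the divisor $A-D$ is effective,
and so is the class of $D-A$ by \eqref{eq:class}. Hence $D=A$, and $D$ is a
section because $H\cdot f=1$. For (3), take $A\in|H|$ through $p$ and $q$. If
$D\not\subset A$, then $m_p+m_q\le D\cdot A=\deg D$. Otherwise $D$ is smooth by
(2), and $m_p+m_q=2$.
\end{proof}

\subsection{Position of a Hyper-bitangent Curve}\label{subsec:position}

Let $D\in\Hyp(B,2)$ be a fiber or an ordinary curve. It meets all three
components of $B$, and no point lies on all three. Hence \emph{$D\cap B$ consists
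of exactly two points, both are unibranch on $D$, and at least one lies in $N$.}

In particular, each ruling has at most $|N|$ hyper-bitangent fibers. Fibers and
the negative section are rational of degree at most $1$, so it remains to study
ordinary curves.

\begin{lemma}\label{lem:position}
Let $D\in\Hyp(B,2)$ have degree $n\ge2$. After renumbering the components,
$D\cap B=\{p,q\}$ with $p\in B_1\cap B_2$ and $q\in B_1\cap B_3$. If
$P,Q\in D^\nu$ are the points over $p,q$, then
\[
\nu^*B_1=m_pP+m_qQ,\qquad \nu^*B_2=(D\cdot B_2)P,\qquad \nu^*B_3=(D\cdot B_3)Q.
\]
Moreover, $B_1\sim H$ and $m_p+m_q=n$.
\end{lemma}

\begin{proof}
By Lem.~\ref{lem:ordinary}, each $D\cdot B_i$ is at least $n$, and so exceeds
every multiplicity of $D$. Choose $p\in D\cap N$. By Lem.~\ref{lem:local}(1) we
can number the components so that $p\in B_1\cap B_2$ and $(D\cdot B_1)_p=m_p$.

The other point $q$ of $D\cap B$ lies on $B_1$ because $D\cdot B_1>m_p$, and on
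$B_3$ because $p\notin B_3$. Therefore $D$ meets $B_2$ only at $p$, and $B_3$
only at $q$. Now $(D\cdot B_3)_q=D\cdot B_3>m_q$, so $(D\cdot B_1)_q=m_q$ by
Lem.~\ref{lem:local}(1). Finally, Lem.~\ref{lem:ordinary} gives
\[
n\le D\cdot B_1=m_p+m_q\le n,
\]
and equality forces $B_1\sim H$.
\end{proof}

Note that $p$ and $q$ determine the numbering in this lemma.

\section{Hyper-bitangent Curves on \texorpdfstring{$\FF_e$ for $e\neq1$}{Fe for e other than 1}}
\label{sec:minimal}

\begin{proposition}\label{prop:minimal}
Let $e\ne1$, and let $D\in\Hyp(B,2)$ be ordinary. Then $e\in\{0,2\}$, and $D$ is a
smooth rational curve of degree $2$ in $|H|$. It meets $B$ in two points of $N$,
and these points determine it.
\end{proposition}

\begin{proof}
We have $n=\deg D\ge H^2\ge2$, so Lem.~\ref{lem:position} applies. Since
$h^0(H)\ge4$, some $A\in|H|$ passes through $p$, $q$ and a third point of $D$. If
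$D\not\subset A$, then
\[
n=D\cdot A\ge m_p+m_q+1=n+1,
\]
which is absurd. By Lem.~\ref{lem:ordinary}(2), $D=A$ is smooth and rational. It
follows that $H^2=n=m_p+m_q=2$, so $e\in\{0,2\}$.

The curve $D$ is tangent to $B_2$ at $p$ and to $B_3$ at $q$. A second such curve
through $p$ and $q$ would be tangent to $D$ at both points, which is impossible
because $H^2=2$.
\end{proof}

Together with the count of fibers in Subsection~\ref{subsec:position}, this
proves Thm.~\ref{thm:main} and Thm.~\ref{thm:effective} for $e\ne1$.

\begin{remark}
For $e\in\{0,2\}$, a component $B_i\sim H$ carries $\deg B_j\cdot\deg B_k$ pairs
$\{p,q\}$ as in Lem.~\ref{lem:position}, where $\{i,j,k\}=\{1,2,3\}$. Counting only
these pairs recovers the bounds of \cite[Thms.~3.3 and 3.7]{Chen}.
\end{remark}

\section{Hyper-bitangent Curves on the Blown-up Plane}\label{sec:F1}

Let $e=1$, and let $\pi\colon\FF_1\to\PP^2$ contract $C_0$ to the point $o$. Then
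$H=\pi^*\mathcal{O}(1)$, so the degree of an ordinary curve is that of its image.
By a \emph{line} on $\FF_1$ we mean an ordinary curve of degree $1$, that is, the
preimage of a line missing $o$. For ordinary curves $C$ and $D$, formula
\eqref{eq:class} and the inequality $D\cdot C_1\ge D\cdot f$ give
\begin{equation}\label{eq:excess}
D\cdot C\ge\deg D+(\deg C-1)(D\cdot f).
\end{equation}

In Lem.~\ref{lem:position} the component $B_1$ is a line. We distinguish two
cases, according to whether $B$ contains a second line.

\begin{proposition}\label{prop:conic}
In the situation of Lem.~\ref{lem:position}, suppose that neither $B_2$ nor $B_3$
is a line. Then $\pi(D)$ is a smooth conic, and $p,q$ determine $D$.
\end{proposition}

\begin{proof}
Both $n$ and $D\cdot f$ bound the multiplicities of $D$. Hence \eqref{eq:excess}
gives $(D\cdot B_2)_p\ge2m_p$ and $(D\cdot B_3)_q\ge2m_q$. Since $h^0(2H)=6$, some
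$A\in|2H|$ satisfies $(A\cdot B_2)_p\ge2$ and $(A\cdot B_3)_q\ge2$ and passes
through a third point of $D$. If $D\not\subset A$, then Lem.~\ref{lem:local}(2)
gives
\[
2n=D\cdot A\ge2m_p+2m_q+1=2n+1.
\]
Thus $D\subset A$, and $\pi(D)$ is an irreducible conic.

By \eqref{eq:excess}, both $(D\cdot B_2)_p$ and $(D\cdot B_3)_q$ are at least $3$.
By Lem.~\ref{lem:local}(2), two such conics meet with multiplicity at least $3$ at
each of $\pi(p)$ and $\pi(q)$, so they coincide.
\end{proof}

Suppose now that two components, say $B_1$ and $B_2$, are lines. The class
$K_{\FF_1}+3H\sim C_0$ is not big, so $b=\deg B_3\ge2$. Choose affine coordinates
$x,y$ in which $\pi(B_1)=\{x=0\}$ and $\pi(B_2)$ is the line at infinity. The curve
$\pi(B_3)$ misses the common point of these two lines, so it has an equation $F$
that is monic of degree $b$ in $y$. After adding to $y$ a polynomial of degree at
most $1$ in $x$, we may assume that
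\begin{equation}\label{eq:F}
F(x,y)=y^b+\sum_{i=2}^{b}a_i(x)\,y^{b-i},\qquad \deg a_i\le i.
\end{equation}
Since $F$ is irreducible, some $a_i$ is nonzero. Near a point $q\in B_1\cap B_3$,
the curve $B_3$ is smooth and transverse to $B_1$. It is therefore the graph of a
power series, $y=\varphi_q(x)$.

\begin{proposition}\label{prop:taylor}
In the situation of Lem.~\ref{lem:position}, suppose that $B_2$ is a line.
\begin{enumerate}
\item The curve $\pi(D)$ has equation $y=g(x)$, where $g$ is the Taylor polynomial
of order $n$ of $\varphi_q$, and $\deg g=n$. In particular, $D$ is rational and is
determined by $q$ and $n$.
\item We have $n\le\max\{3,b\}$. If $o\notin\pi(D)$, then $n\le b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lem.~\ref{lem:position}, the function $x$ on $D^\nu$ has divisor
\[
\dv(x)=\nu^*B_1-\nu^*B_2=m_q(Q-P).
\]
The function $y$ is regular outside $P$, and has a pole of order at most $n$
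there. Let $g$ be the Taylor polynomial of $\varphi_q$ of order
$r=\lfloor n/m_q\rfloor$. Then $y-g(x)$ is also regular outside $P$, with a pole of
order at most $n$. Near $Q$, write
\[
y-g(x)=\bigl(y-\varphi_q(x)\bigr)+\bigl(\varphi_q(x)-g(x)\bigr).
\]
The first term vanishes to order $D\cdot B_3$, which exceeds $n$ by
\eqref{eq:excess}. The second vanishes to order at least $(r+1)m_q>n$. A nonzero
function cannot have more zeros than poles, so $y=g(x)$ on $D$. As $\pi(D)$ has
degree $n\ge2$, we get $\deg g=n$, and hence $r=n$.

(2) In the affine plane, $\pi(D)$ can meet $\pi(B_3)$ only at $\pi(q)$ and $o$. So
the polynomial $F(x,g(x))$ has at most two distinct roots. By \eqref{eq:F},
\[
w(x):=\frac{F(x,g(x))}{g(x)^b}=1+\sum_{i=2}^b\frac{a_i(x)}{g(x)^i}
=1+O(x^{2-2n})\qquad\text{as }x\to\infty .
\]
If $w=1$, then the nonzero polynomial $F-y^b$, of degree at most $b$, vanishes on
$\pi(D)$. Hence $n\le b$.

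Otherwise $w'/w$ is a nonzero rational function of $x$ with a zero of order at
least $2n-1$ at infinity. Its poles are simple, and lie among the roots of $g$
and of $F(x,g(x))$. Therefore
\[
2n-1\le n+2,
\]
that is, $n\le3$. If $o\notin\pi(D)$, then $F(x,g(x))$ has only one root, and the
same count gives $n\le2\le b$.
\end{proof}

Only lines remain to be counted.

\begin{proposition}\label{prop:lines}
Fewer than $2|N|$ lines in $\Hyp(B,2)$ meet $B$ at a point outside $N$.
\end{proposition}

\begin{proof}
After renumbering, such a line $D$ meets $B$ at a point $p\in B_1\cap B_2$ and at
one point of $B_3\setminus N$. Thus $(D\cdot B_i)_p=\deg B_i$ for $i=1,2$, and by
Lem.~\ref{lem:local}(1) we may assume that $B_1$ is a line. If $B_2$ is not a line,
then $D$ is tangent to $B_2$ at $p$. This accounts for at most one line for each
$p\in N$.

If $B_2$ is a line, use the coordinates of \eqref{eq:F}. Then $\pi(D)=\{x=c\}$ for
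some $c$. Since $o\notin\pi(D)$, all roots of $F(c,y)$ are equal. Their sum is
zero, so $c$ is a common root of $a_2,\dots,a_b$. This leaves at most $b$ values of
$c$, and here $|N|=2b+1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main} for $e=1$]
Fibers and $C_0$ were treated in Subsection~\ref{subsec:position}. A
hyper-bitangent line is rational, and it either joins two points of $N$ or is
counted in Prop.~\ref{prop:lines}. A hyper-bitangent curve of degree at least $2$
falls under Prop.~\ref{prop:conic} or Prop.~\ref{prop:taylor}, after exchanging
$(p,B_2)$ with $(q,B_3)$ if necessary. It is therefore rational, has bounded
degree, and is determined by its degree and two points of $N$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:effective} for $e=1$]
Part (1) is contained in Prop.~\ref{prop:conic} and Prop.~\ref{prop:taylor}. For
(2), the fibers, $C_0$ and the lines of Prop.~\ref{prop:lines} contribute at most
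$3|N|$ curves. It suffices to show that two distinct points $p,q\in N$ lie on at
most one ordinary hyper-bitangent curve.

At most one line contains $p$ and $q$. If a hyper-bitangent curve of degree at
least $2$ contains them, then that line is $B_1$, which is not hyper-bitangent. So
we need only exclude two curves $D,\tilde D$ as in Prop.~\ref{prop:taylor}, given
by Taylor polynomials $g,\tilde g$ of $\varphi_q$ of degrees $2\le n<\tilde n$. The
coefficient of $x^{\tilde n}$ in $\varphi_q-g$ is nonzero, so \eqref{eq:excess} gives
\[
\max\{3,b\}\ge\tilde n\ge\ord_{x=0}(\varphi_q-g)=D\cdot B_3\ge n+b-1 .
\]
Hence $b=n=2$ and $\tilde n=D\cdot B_3=3$. Now $o\in\pi(D)$ because $D\cdot B_3<nb$,
and $o\in\pi(\tilde D)$ because $\tilde n>b$. But $\tilde g-g$ is a nonzero constant
times $x^3$, so $\pi(D)$ and $\pi(\tilde D)$ meet only on $\pi(B_1\cup B_2)$, which
does not contain $o$.
\end{proof}

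\begin{remark}\label{rmk:plane}
Let $\Gamma\subset\PP^2$ be a $3C$-curve of degree $d\ge4$. Blow up a point
$o\notin\Gamma$ and put $B=\pi^{-1}(\Gamma)$. Then $K_{\FF_1}+B\sim(d-3)H+C_0$ is big,
and strict transform identifies $\Hyp(\Gamma,2)$ with $\Hyp(B,2)\setminus\{C_0\}$.
We recover the theorem of \cite{CT} that $\Hyp(\Gamma,2)$ is finite and equal to
$\EE(\Gamma)$.
\end{remark}

We close by checking that the bound $\max\{3,b\}$ cannot be lowered.

\begin{example}\label{ex:sharp}
Let $B$ consist of the strict transforms of $\{x=0\}$, of the line at infinity and
of $\{F=0\}$. Let $D$ be the strict transform of $\{y=g(x)\}$; it has one branch at
infinity. In both cases below, $\{F=0\}$ is irreducible of degree $b$, misses the
common point of the two lines, and meets each of them in $b$ distinct points. So
$B$ is a $3C$-curve.

For $b\ge3$, take $F=y^b+y-x^b$, $g=x^b$, and $o$ outside the three curves. This is
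the plane situation of Rem.~\ref{rmk:plane}, for which we claim no novelty. Since
$F(x,g(x))=x^{b^2}$, the curve $D$ is hyper-bitangent of degree $b$.

For $b=2$, take
\[
F=y^2-20x^2-4x-1,\qquad g=16x^3-8x^2-2x-1,\qquad o=(1,5).
\]
Then $B_3\sim C_1+f$, and $K_{\FF_1}+B\sim H$ is big. We have
$F(x,g(x))=256\,x^5(x-1)$. The simple root $x=1$ is a transverse intersection at
$o$, which the blow-up removes. Hence $D$ is hyper-bitangent of degree $3$.
\end{example}

\end{document}
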